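\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\begin{document}

\title{A Short Proof of Convergence for\\
Continuous Data Assimilation with\\
General Interpolant Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Azouani, Olson and Titi on
continuous data assimilation for the two-dimensional Navier--Stokes
equations. In the periodic case we observe that the damping supplied by
viscosity and feedback together bounds the maximum norm of the error,
by one application of the Cauchy--Schwarz inequality. This replaces the
Br\'ezis--Gallouet inequality, the minimization that follows it, and
the pointwise-in-time $H^2$ bound on the reference solution. A single
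differential inequality then gives existence, uniqueness and
exponential convergence for both no-slip and periodic boundary
conditions. The proof allows time-dependent forces. In the periodic
case it also lowers the sufficient resolution $1/h^2$ from order
$G\log G$ to order $G\sqrt{\log G}$, where $G$ is the Grashof number.
\end{abstract}

\section{Introduction}

Continuous data assimilation seeks to recover a solution of an
evolution equation, whose initial state is unknown, from coarse
measurements taken over time. Azouani, Olson and Titi \cite{AOT} showed
that for two-dimensional viscous flow this can be done by adding a
linear feedback term to the model. Our purpose is to simplify their
proof.

Let the reference velocity $u$ satisfy
\begin{equation}\label{nse}
 \frac{\partial u}{\partial t}-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,
 \qquad \nabla\cdot u=0,
\end{equation}
with viscosity $\nu>0$ and a force $f$ that may depend on time. The
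domain is either a bounded connected open set $\Omega\subset\R^2$ with
$C^2$ boundary, on which $u$ vanishes, or the periodic box
$\Omega=[0,L]^2$, in which case $u$ and $f$ have mean zero. The
measurements are $I_hu(t)$, where $I_h$ is a linear operator with values
in $L^2$ and $h$ is the spatial resolution. Starting from arbitrary
data $v_0$, one solves
\begin{equation}\label{nudge}
 \frac{\partial v}{\partial t}-\nu\Delta v+(v\cdot\nabla)v+\nabla q
 =f+\mu(I_hu-I_hv),\qquad \nabla\cdot v=0,
\end{equation}
under the same boundary conditions. Here $\mu>0$ is the relaxation
parameter. Conditions for convergence are expressed through the Grashof
number
$$
 G=\frac1{\nu^2\lambda_1}\limsup_{t\to\infty}\|f(t)\|_{L^2},
$$
where $\lambda_1$ is the first eigenvalue of the Stokes operator.

The idea that coarse information determines the long-time behavior of
\eqref{nse} goes back to Foias and Prodi \cite{FP}. In the periodic
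case, Jones and Titi \cite{JT} bounded the numbers of determining modes,
nodes and volume elements by multiples of $G$. Olson and Titi \cite{OT}
proved that direct insertion of Fourier modes recovers $u$ when $1/h^2$
is of order $\lambda_1G$. For \eqref{nudge}, the conditions obtained in
\cite{AOT} are $1/h^2\ge c_1\lambda_1G^2$ in the no-slip case and
\begin{equation}\label{old}
 1/h^2\ge c_2\lambda_1G\big(1+\log(1+G)\big)
\end{equation}
in the periodic case. Condition \eqref{old} is also the one used in the
later works of Gesho, Olson and Titi \cite{GOT} and Biswas, Brown and
Martinez \cite{BBM}. Del Sarto, Hieber, Palma and Z\"ochling \cite{DHPZ}
recently gave an abstract convergence theory for semilinear parabolic
equations, but their thresholds are not quantified in terms of $G$.

Two classes of interpolants are considered in \cite{AOT}. The first,
which includes Fourier projections and volume averages, satisfies
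\begin{equation}\label{typeI}
 \|\varphi-I_h\varphi\|_{L^2}\le c_0^{1/2}h\|\nabla\varphi\|_{L^2}.
\end{equation}
The second, treated in the periodic case, has
$\frac12c_0h^2\|\Delta\varphi\|_{L^2}$ on the right-hand side. We cover
both periodic classes at once by assuming only that
\begin{equation}\label{typeII}
 \|\varphi-I_h\varphi\|_{L^2}\le
 \max\Big\{c_0^{1/2}h\|\nabla\varphi\|_{L^2},\
 \tfrac12c_0h^2\|\Delta\varphi\|_{L^2}\Big\}.
\end{equation}
We need \eqref{typeI} only for $\varphi\in V$, and \eqref{typeII} only
for $\varphi\in{\cal D}(A)$; these spaces are recalled in Section 2. On
them the homogeneous norms above, which are the ones used in the
estimates of \cite{AOT}, are equivalent to the full $H^1$ and $H^2$
norms. Using the latter would only change $c_0$. For a suitable $c_0$,
condition \eqref{typeII} also includes the mixed bound
$\|\varphi-I_h\varphi\|_{L^2}^2\le\gamma_1h^2\|\varphi\|_{H^1}^2
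+\gamma_2h^4\|\varphi\|_{H^2}^2$, which is used for nodal measurements
in \cite{GOT}.

Section 2 fixes the functional setting and reduces the problem to one
bound on the nonlinear term. That bound is checked for no-slip boundary
conditions in Section 3 and for periodic boundary conditions in
Section 4. In the two theorems below, $f\in L^\infty((0,\infty);H)$,
the function $u$ is the strong solution of \eqref{nse} with initial
value $u_0\in V$, and $v_0\in V$ is arbitrary. The constant $C$ does not
depend on $t$.

\begin{theorem}\label{thmD}
Consider no-slip boundary conditions. Let $I_h$ satisfy \eqref{typeI},
let $c$ be the constant in Ladyzhenskaya's inequality \eqref{lady}, and
suppose that
$$1/h^2\ge 5c_0c^2\lambda_1G^2.$$
Then for every $\mu>0$ with
$5c^2\nu\lambda_1G^2\le\mu\le\nu/(c_0h^2)$, system \eqref{nudge} has a
unique global strong solution, and
$\|u(t)-v(t)\|_{L^2}\le Ce^{-\mu t/24}$.
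\end{theorem}

\begin{theorem}\label{thmP}
Consider periodic boundary conditions. Let $I_h$ satisfy
\eqref{typeII}, and suppose that
$$1/h^2\ge c_0\lambda_1G\sqrt{1+\log(1+G)}.$$
Then for every $\mu>0$ with
$\nu\lambda_1G\sqrt{1+\log(1+G)}\le\mu\le\nu/(c_0h^2)$, system
\eqref{nudge} has a unique global strong solution, and
$\|u(t)-v(t)\|_{H^1}\le Ce^{-\mu t/24}$.
\end{theorem}

In each theorem the condition on $h$ says that the range of $\mu$ is
not empty. Theorem \ref{thmD} is Theorem 1 of \cite{AOT}, with the same
constants. Theorem \ref{thmP} contains Theorem 2 of \cite{AOT}, since
its hypothesis follows from \eqref{old} for any $c_2\ge c_0$. The values
of $\mu$ prescribed there also lie in our range, once the large constant
in their definition is taken to be at least $1$.

The main simplification is in the periodic case. In \cite{AOT} the
maximum norm of $w=u-v$ is estimated by the Br\'ezis--Gallouet
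inequality \cite{BG}, which introduces the logarithm of a ratio of norms
of $w$. A minimization lemma exchanges this for the logarithm of
$\|\Delta u(t)\|_{L^2}$. That quantity is controlled by a theorem of
Dascaliuc, Foias and Jolly \cite{DFJ}, quoted in \cite{AOT} for
time-independent forces. Absorbing-ball estimates and a generalized
Gronwall lemma complete the argument, and the existence of $v$ is proved
by separate a priori estimates. We use none of these steps. Instead we
bound $\|w\|_{L^\infty}^2$ directly by a multiple of
$\nu\|\Delta w\|_{L^2}^2+\mu\|\nabla w\|_{L^2}^2$, which is already
present in the error equation. The only logarithm that appears is then a
constant.

The ingredients are not new. Our maximum-norm bound, Lemma \ref{sup},
is a parameter-dependent form of the inequality of \cite{BG}. Its
lattice sum was studied in detail by Bartuccelli, Deane and Zelik
\cite{BDZ}; see also Ilyin and Zelik \cite{IZ}. What we add is the
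choice of $\mu/(\nu\lambda_1)$ as the parameter, in place of optimizing
over it. We have not found this choice in earlier work on
\eqref{nudge}. The splitting of the feedback term and the treatment of
the no-slip nonlinearity follow \cite{AOT}, so in that case the saving
is confined to the Gronwall step and the existence proof. Inserting the
integrated energy inequality into the Gronwall exponent is familiar from
stochastic Foias--Prodi estimates, as in Glatt-Holtz, Mattingly and
Richards \cite{GMR}. Existence and convergence are proved
simultaneously, for a related algorithm, by Farhat, Lunasin and Titi
\cite{FLT}.

\section{Preliminaries}

We use the standard setting of \cite{CF,Rob,Tem}. Let $H$ and $V$ be the
closures in $L^2$ and $H^1$ of the smooth divergence-free vector fields
that have compact support in $\Omega$ (no-slip case) or are periodic
with mean zero (periodic case). Write $(\cdot,\cdot)$ and $|\cdot|$ for
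the inner product and norm of $L^2$, and put
$\|\varphi\|=|\nabla\varphi|$. The bracket $\langle\cdot,\cdot\rangle$
denotes the pairing of $V^*$ with $V$, or the inner product when both
entries lie in $H$. With $P_\sigma$ the orthogonal projection onto $H$,
set $A=-P_\sigma\Delta$ and $B(a,b)=P_\sigma(a\cdot\nabla b)$. In the
periodic case $A=-\Delta$ on ${\cal D}(A)$ and $\lambda_1=4\pi^2/L^2$.

For $a,b,z\in V$ we have
\begin{equation}\label{anti}
 \langle B(a,b),z\rangle=-\langle B(a,z),b\rangle,
\end{equation}
and Ladyzhenskaya's inequality gives
\begin{equation}\label{lady}
 |\langle B(a,b),z\rangle|\le
 c|a|^{1/2}\|a\|^{1/2}\|b\|\,|z|^{1/2}\|z\|^{1/2}.
\end{equation}
In the periodic case, integration by parts with
$\omega=\operatorname{curl}a$ gives the enstrophy identity
\begin{equation}\label{enst}
 (B(a,a),Aa)=(a\cdot\nabla\omega,\omega)=0,\qquad a\in{\cal D}(A).
\end{equation}

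The only result about the Navier--Stokes equations that we quote is the
classical well-posedness theorem; see \cite[Chapter III]{Tem} or
\cite{CF,Rob}.

\begin{theorem}\label{classical}
Let $y_0\in V$ and $g\in L^2((0,T);H)$. The problem
$$\frac{dy}{dt}+\nu Ay+B(y,y)=g,\qquad y(0)=y_0,$$
has exactly one solution with
$y\in L^\infty((0,T);H)\cap L^2((0,T);V)$ and
$dy/dt\in L^2((0,T);V^*)$. This solution is strong, that is,
$$y\in C([0,T];V)\cap L^2((0,T);{\cal D}(A)),\qquad
 dy/dt\in L^2((0,T);H).$$
\end{theorem}

To treat both boundary conditions together, let
$$s=0\ \hbox{ in the no-slip case},\qquad
  s=1\ \hbox{ in the periodic case}.$$
Denote $H$, $V$, ${\cal D}(A)$ by $V_0$, $V_1$, $V_2$, with norms
$|\varphi|_0=|\varphi|$, $|\varphi|_1=\|\varphi\|$ and
$|\varphi|_2=|A\varphi|$. For strong solutions one has
$\frac{d}{dt}|y|_s^2=2(dy/dt,A^sy)$ almost everywhere.

Pair \eqref{nse} with $2A^su$. The nonlinear term vanishes by
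\eqref{anti} or \eqref{enst}, and the Poincar\'e and Young inequalities
give
$$
 \frac{d}{dt}|u|_s^2+2\nu|u|_{s+1}^2=2(f,A^su)
 \le\nu|u|_{s+1}^2+\frac{\lambda_1^{s-1}}{\nu}|f|^2.
$$
Integrating from $0$ to $t$ and dividing by $\nu t$, we obtain
\begin{equation}\label{mean}
 \limsup_{t\to\infty}\frac1t\int_0^t|u|_{s+1}^2\,d\tau
 \le\nu^2\lambda_1^{s+1}G^2.
\end{equation}
No other long-time bound on $u$ will be needed.

The function $v$ solves \eqref{nudge} if and only if $w=u-v$ solves
\begin{equation}\label{weq}
 \frac{dw}{dt}+\nu Aw+\mu w=\mu P_\sigma(w-I_hw)-N(u,w),
\end{equation}
where $N(a,w)=B(a,a)-B(a-w,a-w)$. The linear terms on the left supply
the damping
$$D(w)=\nu|w|_{s+1}^2+\mu|w|_s^2,$$
and we measure both terms on the right against it.

\begin{proposition}\label{reduce}
Let $I_h$ satisfy \eqref{typeI} if $s=0$, or \eqref{typeII} if $s=1$,
and let $0<\mu c_0h^2\le\nu$. Suppose there is a constant $\kappa$ such
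that
\begin{equation}\label{N}
 |\langle N(a,w),A^sw\rangle|\le\sqrt{\kappa D(w)}\;|w|_s\,|a|_{s+1}
 \qquad\hbox{for all }a,w\in V_{s+1}.
\end{equation}
Then \eqref{nudge} has a unique global strong solution for each
$v_0\in V$, and
\begin{equation}\label{rate}
 |u(t)-v(t)|_s^2\le C_\gamma e^{-\gamma t}
 \qquad\hbox{for every}\quad
 \gamma<\frac\mu2-2\kappa\nu^2\lambda_1^{s+1}G^2.
\end{equation}
\end{proposition}

\begin{proof}
{\it Convergence.} First we note that
\begin{equation}\label{feedback}
 2\mu|w-I_hw|\,|A^sw|\le D(w).
\end{equation}
Indeed, if $|w-I_hw|\le c_0^{1/2}h\|w\|$, the left side is at most
$2\sqrt{\mu\nu}\,|w|_s|w|_{s+1}$, which is at most $D(w)$. Otherwise
$s=1$ and $|w-I_hw|\le\frac12c_0h^2|Aw|$, so the left side is at most
$\nu|Aw|^2\le D(w)$.

Now pair \eqref{weq} with $2A^sw$. By \eqref{feedback}, \eqref{N} and
Young's inequality,
$$
 \frac{d}{dt}|w|_s^2+2D(w)\le
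 D(w)+\frac12D(w)+2\kappa|u|_{s+1}^2|w|_s^2,
$$
that is,
\begin{equation}\label{main}
 \frac{d}{dt}|w|_s^2+\frac12D(w)\le2\kappa|u|_{s+1}^2|w|_s^2.
\end{equation}
Since $D(w)\ge\mu|w|_s^2$, Gronwall's inequality gives
\begin{equation}\label{gron}
 |w(t)|_s^2\le|w(0)|_s^2
 \exp\Big\{-\frac{\mu t}2+2\kappa\int_0^t|u|_{s+1}^2\,d\tau\Big\}.
\end{equation}
Together with \eqref{mean}, this proves \eqref{rate} for any strong
solution $v$.

{\it Uniqueness.} The difference of two strong solutions $v_1$ and $v_2$
of \eqref{nudge} satisfies \eqref{weq} with $v_1$ in place of $u$. The
derivation of \eqref{gron} did not use the equation for $u$, so it
applies to this difference. Hence $v_1(0)=v_2(0)$ implies $v_1=v_2$.

{\it Existence.} Let $P_n$ project onto the first $n$ eigenfunctions of
$A$. Let $w_n\in P_nH$ solve the Galerkin truncation of \eqref{weq}, with
$w_n(0)=P_n(u_0-v_0)$. Because $A^sw_n\in P_nH$, both \eqref{main} and
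\eqref{gron} hold for $w_n$. Thus $w_n$ exists for all time and, for
each $T$, is bounded in
$L^\infty((0,T);V_s)\cap L^2((0,T);V_{s+1})$ uniformly in $n$.

The operator $I_h\colon V_{s+1}\to L^2$ is bounded, and
$\|B(a,a)\|_{V^*}\le c|a|\,\|a\|$ by \eqref{anti} and \eqref{lady}.
Therefore $dw_n/dt$ is bounded in $L^2((0,T);V^*)$. By Aubin's
compactness theorem \cite[Chapter III]{Tem}, a subsequence converges to
some $w$ weakly in $L^2((0,T);V_{s+1})$ and strongly in $L^2((0,T);H)$.
The weak convergence handles the linear terms, including $I_hw_n$, and
the strong convergence handles the quadratic term as usual. So $w$
solves \eqref{weq} with $w(0)=u_0-v_0$. Then $v=u-w$ is a solution of
the problem in Theorem \ref{classical} with $y_0=v_0$ and
$g=f+\mu P_\sigma I_hw\in L^2((0,T);H)$, and is therefore strong.
\end{proof}

It remains to find $\kappa$ in each case.

\section{No-slip Dirichlet Boundary Conditions Case}

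Here $s=0$ and $D(w)=\nu\|w\|^2+\mu|w|^2$.

\begin{proposition}\label{kappaD}
With no-slip boundary conditions, \eqref{N} holds with $\kappa=c^2/\nu$.
\end{proposition}

\begin{proof}
We have $N(a,w)=B(w,a)+B(a-w,w)$, and the last term is orthogonal to $w$
by \eqref{anti}. Hence \eqref{lady} gives
$$
 |\langle N(a,w),w\rangle|\le c\|w\|\,|w|\,\|a\|
 \le c\sqrt{D(w)/\nu}\;|w|\,\|a\|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The lower bound on $\mu$ gives
$2\kappa\nu^2\lambda_1G^2=2c^2\nu\lambda_1G^2\le2\mu/5$. Since
$\frac12-\frac25>\frac1{12}$, Proposition \ref{reduce} applies with
$\gamma=\mu/12$.
\end{proof}

\section{Periodic Boundary Conditions Case}

Here $s=1$ and $D(w)=\nu|Aw|^2+\mu\|w\|^2$. Define
$$
 \kappa(\mu)=\frac{1}{\pi^2\mu}
 \Big\{2+\log\Big(1+\frac{\mu}{\nu\lambda_1}\Big)\Big\}.
$$
This is a decreasing function of $\mu$, because $x^{-1}\log(1+x)$ is
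decreasing.

\begin{lemma}\label{sup}
Every $w\in{\cal D}(A)$ satisfies
$\|w\|_{L^\infty}^2\le\kappa(\mu)D(w)$.
\end{lemma}

\begin{proof}
Put $M=\mu/(\nu\lambda_1)$ and write
$w=\sum_{k\in\Z^2\setminus\{0\}}\hat w_ke^{2\pi ik\cdot x/L}$. By
Parseval's identity,
$$D(w)=4\pi^2\mu\sum_{k\ne0}|k|^2\big(1+|k|^2/M\big)|\hat w_k|^2.$$
The Cauchy--Schwarz inequality therefore gives
$$
 \|w\|_{L^\infty}^2\le\Big(\sum_{k\ne0}|\hat w_k|\Big)^2
 \le\frac{D(w)}{4\pi^2\mu}\sum_{k\ne0}\frac1{|k|^2(1+|k|^2/M)}.
$$
There are $8n$ lattice points with $\max(|k_1|,|k_2|)=n$, and each has
$|k|\ge n$. So the last sum is at most
$$
 \sum_{n\ge1}\frac8{n(1+n^2/M)}
 \le8+\int_1^\infty\frac{8\,dx}{x(1+x^2/M)}=8+4\log(1+M).\qedhere
$$
\end{proof}

\begin{proposition}\label{kappaP}
With periodic boundary conditions, \eqref{N} holds with
$\kappa=\kappa(\mu)$.
\end{proposition}

\begin{proof}
Apply \eqref{enst} to $w+\epsilon a$. The coefficient of $\epsilon$
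must vanish, so
$$\big(B(a,w)+B(w,a),Aw\big)=-\big(B(w,w),Aa\big).$$
Since $N(a,w)=B(a,w)+B(w,a)-B(w,w)$ and $(B(w,w),Aw)=0$, we obtain
$$
 |(N(a,w),Aw)|=|(B(w,w),Aa)|\le\|w\|_{L^\infty}\|w\|\,|Aa|.
$$
Lemma \ref{sup} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
We claim that
\begin{equation}\label{last}
 2\kappa(\mu)\nu^2\lambda_1^2G^2\le4\mu/\pi^2.
\end{equation}
This is clear if $G=0$. Otherwise put $\ell=1+\log(1+G)$ and
$\mu_0=\nu\lambda_1G\sqrt\ell$, so that $0<\mu_0\le\mu$. From
$\sqrt\ell\le\ell\le1+G$ we get $1+G\sqrt\ell\le(1+G)^2$, and hence
$$
 \kappa(\mu)\le\kappa(\mu_0)\le\frac{2\ell}{\pi^2\mu_0}
 =\frac{2\mu_0}{\pi^2\nu^2\lambda_1^2G^2}.
$$
This gives \eqref{last}. Since $\frac12-\frac4{\pi^2}>\frac1{12}$,
Proposition \ref{reduce} applies with $\gamma=\mu/12$. Finally,
$\|\cdot\|$ is equivalent to the $H^1$ norm on $V$.
\end{proof}

\section{Conclusions}

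Both convergence theorems, together with the existence and uniqueness of
the approximating solution, follow from the single inequality
\eqref{main}. The boundary conditions enter through the choice of $s$
and the value of $\kappa$. Ladyzhenskaya's inequality gives
$\kappa=c^2/\nu$, which leads to a threshold of order $G^2$. In the
periodic case $\kappa$ decays like $\mu^{-1}\log\mu$, which leads to a
threshold of order $G\sqrt{\log G}$.

The size of the force enters only through \eqref{mean}. Both theorems
therefore remain true with $G$ replaced by the possibly smaller number
$$
 \frac1{\nu^2\lambda_1}\limsup_{t\to\infty}
 \Big(\frac1t\int_0^t|f|^2\,d\tau\Big)^{1/2}.
$$
A factor $\sqrt{\log G}$ still separates Theorem \ref{thmP} from the
estimates in \cite{JT,OT}. We do not know whether it can be removed for
all interpolants satisfying \eqref{typeII}.

\end{document}
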